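\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\LD}{\dim_L}
\newcommand{\HD}{\dim_H}
\newcommand{\AD}{\dim_A}
\newcommand{\LB}{\underline{\dim_B}\,}
\newcommand{\UB}{\overline{\dim_B}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\,:\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
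\DeclareMathOperator{\Dim}{Dim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks

\title{Schmidt's game on Hausdorff metric spaces: generic bi-Lipschitz types and critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine every bi-Lipschitz invariant property of compact subsets of $\R^d$ which is winning for Schmidt's game in the Hausdorff metric: such a property is winning if and only if it holds for all uniformly perfect, uniformly disconnected compact sets. There is a similar classification in any complete metric space whose lower and Assouad dimensions are equal, positive and finite. This strengthens the main theorem of Farkas, Fraser, Nesharim and Simmons and answers the questions which accompany it. In particular, having distinct lower and Assouad dimensions is not a winning property. In $\R^d$ we also identify, for each pair of parameters $(\alpha,\beta)$, the exact upper and lower bounds which a player can impose on the dimension of the outcome.

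\emph{Mathematics Subject Classification} 2020: primary: 28A80, 91A44; secondary: 28A78, 30L05.

\emph{Key words and phrases}: Schmidt's game, dimension, bi-Lipschitz equivalence.
\end{abstract}

\section{Schmidt's game and winning sets}

Schmidt's game \cite{schmidt} is a contest between Alice and Bob on a complete metric space $(Y,\varrho)$. It depends on two parameters $0<\alpha,\beta<1$, and the \emph{$(\alpha,\beta)$-game} has the following rules.
\begin{enumerate}
\item[1.] Bob opens with a point $x_0\in Y$ and a radius $r_0>0$. This fixes the radii $r_n=(\alpha\beta)^nr_0$.
\item[2.] In round $n\geq0$, Alice answers $x_n$ with a point $y_n$ satisfying $\varrho(x_n,y_n)\leq(1-\alpha)r_n$.
\item[3.] Bob ends the round with a point $x_{n+1}$ satisfying $\varrho(y_n,x_{n+1})\leq\alpha(1-\beta)r_n$.
\end{enumerate}
The closed balls $B(x_0,r_0)\supseteq B(y_0,\alpha r_0)\supseteq B(x_1,r_1)\supseteq\cdots$ shrink to a point, the \emph{outcome}. We call $S\subseteq Y$ \emph{$(\alpha,\beta)$-winning} when Alice can force the outcome into $S$, \emph{$\alpha$-winning} when she can do so for every $\beta$, and \emph{winning} when it is $\alpha$-winning for some $\alpha$. Only two general facts will be needed.

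\begin{thm}\label{basic}\hspace{1mm}
\begin{enumerate}
\item The intersection of two winning sets is winning.
\item If $S$ is $(\alpha,\beta)$-winning and $S'$ is $(\beta,\alpha)$-winning, then $S\cap S'$ is dense.
\end{enumerate}
\end{thm}

For (i) see \cite{schmidt}. For (ii), let Bob open with any ball, regard Alice's reply as the opening of a $(\beta,\alpha)$-game, and follow the strategy for $S'$ while she follows the strategy for $S$.

Winning is a notion of largeness which is independent of both measure and category. Farkas, Fraser, Nesharim and Simmons \cite{ffns} used it to study the dimensions of a generic compact set. The theme of this paper is that much more than dimension is under the players' control. A player with a sufficient advantage can name a Cantor set in advance and force the outcome to be a bi-Lipschitz copy of it.

\section{Results}

\subsection{Generic compact sets in a metric space}

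Throughout, $X$ is a nonempty complete metric space, and the game takes place on the space $\KK(X)$ of its nonempty compact subsets with the Hausdorff metric $d_H$. We write $B(E,r)$ for the closed $r$-neighbourhood of a set $E$, and $N_r(E)$ for the least number of closed balls of radius $r$ which cover $E$. The \emph{Assouad dimension} $\AD F$ is the infimum of those $t$ for which there is $c>0$ with
\[
N_r(F\cap B(x,\rho))\leq c(\rho/r)^t\qquad\text{for all }x\in F,\ 0<r<\rho.
\]
The \emph{lower dimension} $\LD F$ is the supremum of those $t$ for which there is $c>0$ with
\[
N_r(F\cap B(x,\rho))\geq c(\rho/r)^t\qquad\text{for all }x\in F,\ 0<r<\rho\leq\max\{\diam F,1\}.
\]
The space $F$ is \emph{doubling} if $\AD F<\infty$ and \emph{uniformly perfect} if $\LD F>0$. Together with the Hausdorff and box dimensions, these quantities form the vector
\[
\Dim F=\left(\LD F,\ \HD F,\ \LB F,\ \UB F,\ \AD F\right).
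\]
For compact $F$ it is a bi-Lipschitz invariant with non-decreasing entries, see \cite{fraser}. Our starting point is the following result, which is \cite[Theorems 2.2 and 2.4(i)]{ffns}.

\begin{thm}[Farkas--Fraser--Nesharim--Simmons, 2021]\label{ffnsthm}
If $X$ is doubling and uniformly perfect, then the property $0<\LD K\leq\AD K<\AD X$ is winning in $\KK(X)$. For $\eps>0$, neither of the properties $\AD K>\eps$ and $\LD K<\LD X-\eps$ is winning.
\end{thm}

Some of these assertions are proved there under weaker hypotheses on $X$. In \cite[Remark 2.3]{ffns} it is stated without proof that, when $\LD X=\AD X$, Bob can confine the dimensions of the outcome to any open subinterval of $(0,\AD X)$. The authors go on to ask for which $A$ and $B$ the set
\begin{equation}\label{question}
\left\{K\in\KK(X)\sep\LD K\in A,\ \AD K\in B,\ \LD K<\AD K\right\}
\end{equation}
is winning, and whether the property $\LD K<\AD K$ is itself winning. They suspect that Alice can force this inequality.

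We answer these questions by classifying a much larger class of properties. A metric space is \emph{uniformly disconnected} if it is bi-Lipschitz equivalent to an ultrametric space. A \emph{quasi-Cantor set} is a nonempty compact metric space which is doubling, uniformly perfect and uniformly disconnected. By a theorem of David and Semmes \cite[Chapter 15]{ds}, these are the quasisymmetric images of the middle-third Cantor set. Let $\QQ(X)$ be the family of quasi-Cantor sets in $X$, and for a compact metric space $F$ let
\[
\BL(F)=\left\{K\in\KK(X)\sep K\text{ is bi-Lipschitz equivalent to }F\right\}.
\]
A family $S\subseteq\KK(X)$ is \emph{bi-Lipschitz invariant} if $\BL(K)\subseteq S$ for all $K\in S$.

\begin{thm}\label{main}
Let $X$ be doubling and uniformly perfect.
\begin{enumerate}
\item The set $\left\{K\in\QQ(X)\sep\AD K<\AD X\right\}$ is winning.
\item Let $F$ be a quasi-Cantor set with $\AD F<\LD X$. For every $\beta$, the set $\BL(F)$ is $(\alpha,\beta)$-winning for all sufficiently small $\alpha$. Consequently, every winning subset of $\KK(X)$ contains a dense set of bi-Lipschitz copies of $F$.
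\item If $\LD X=\AD X$, then a bi-Lipschitz invariant family is winning if and only if it contains the set in \textup{(i)}.
\end{enumerate}
\end{thm}

Part (i) only adds uniform disconnectedness to Theorem \ref{ffnsthm}, and this is implicit in the strategies of \cite{ffns}. The main point is (ii), which shows that in the setting of (iii) no further invariant property can be added. That setting includes all Ahlfors regular spaces of positive dimension. In Euclidean space the statement is particularly simple.

\begin{cor}\label{euclid}
For a bi-Lipschitz invariant family $S\subseteq\KK(\R^d)$,
\[
S\text{ is winning}\iff S\text{ is $\tfrac12$-winning}\iff S\supseteq\QQ(\R^d).
\]
\end{cor}

In particular, any intersection of such families, countable or not, is winning. The smallest one is meagre, since Feng and Wu \cite{fengwu} showed that a residual set of $K\in\KK(\R^d)$ has $\LB K=0$ and $\UB K=d$.

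To state the consequences for dimension, put
\[
\Delta(s)=\left\{(t_1,\dots,t_5)\sep0<t_1\leq t_2\leq t_3\leq t_4\leq t_5<s\right\}.
\]

\begin{cor}\label{dims}
Let $X$ be doubling and uniformly perfect.
\begin{enumerate}
\item On every winning subset of $\KK(X)$, the map $\Dim$ takes every value in $\Delta(\LD X)$. In particular, the property $\LD K<\AD K$ is not winning, and the set \eqref{question} is not winning for any $A$ and $B$.
\item If $\LD X=\AD X=s$ and $E\subseteq\R^5$, then $\{K\in\KK(X)\sep\Dim K\in E\}$ is winning if and only if $E\supseteq\Delta(s)$.
\end{enumerate}
\end{cor}

Thus, in the setting of (ii), if the inequality is deleted from \eqref{question} then the resulting set is winning precisely when $A$ and $B$ both contain all of $(0,s)$.

Theorem \ref{main}(ii) should be set beside the following embedding theorem \cite[Theorem 1.3]{ebg}, whose predecessors include \cite{lml} for Euclidean targets and \cite{ms} for Ahlfors regular spaces.

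\begin{thm}[Eriksson-Bique--Garg, 2026]
A bounded ultrametric space $F$ embeds bi-Lipschitzly into every complete metric space $X$ with $\AD F<\LD X$.
\end{thm}

It was therefore known that $\BL(F)$ is nonempty, and we borrow from this line of work the idea of matching the tree of balls of $F$ with a nested family of sets in $X$. In the game, however, the opponent keeps creating new pieces which cannot be discarded, and all of them must lie in the image of $F$. The uniform perfectness of $F$ is what allows them to be absorbed. The doubling property of $X$ limits their number, and it cannot be omitted.

\begin{example}
Let $X=\ell^2$, with orthonormal basis $e_0,e_1,\dots$, and let $\alpha=1/10$. In round $n$ Alice takes a finite $(r_n/4)$-dense subset $Z$ of Bob's set and plays $Z+\frac{r_n}{2}\{e_0,\dots,e_n\}$. The outcome then has $n+1$ points at mutual distances at least $r_n/2$ in a ball of radius $r_n$. Hence $\{K\sep\AD K=\infty\}$ is winning, although it contains no quasi-Cantor set.
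\end{example}

\subsection{Fixed parameters in Euclidean space}

The results above give no information about a particular pair $(\alpha,\beta)$. For the game on $\R^d$ itself, fixed parameters have been studied in \cite{schmidt,nz,tseng}. It turns out that the game on $\KK(\R^d)$ is governed by a constant of that classical game, namely
\[
\delta(\alpha,\beta)=\inf\left\{\HD S\sep S\subseteq\R^d\text{ is $(\alpha,\beta)$-winning}\right\}.
\]

\begin{thm}\label{fixed}
Let $X=\R^d$ and $0<\alpha,\beta<1$, and put $u=\delta(\alpha,\beta)$ and $w=\delta(\beta,\alpha)$. Let $\dim$ be any of the five dimensions above, and let $F$ be a quasi-Cantor set.
\begin{enumerate}
\item The set $\{K\sep\dim K\geq t\}$ is $(\alpha,\beta)$-winning if and only if $t\leq w$.
\item The set $\{K\sep\dim K\leq t\}$ is $(\alpha,\beta)$-winning if and only if $t\geq u$.
\item The set $\BL(F)$ is $(\alpha,\beta)$-winning if $u<\LD F\leq\AD F<w$, and only if $u\leq\LD F\leq\AD F\leq w$.
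\item If $w>0$, then for every $\eps>0$ the set
\[
\left\{K\in\QQ(\R^d)\sep w-\eps<\LD K\leq\AD K<\max\{u,w\}+\eps\right\}
\]
is $(\alpha,\beta)$-winning. On the other hand, if $w<\LD F\leq\AD F<u$, then every $(\alpha,\beta)$-winning set meets $\BL(F)$.
\end{enumerate}
\end{thm}

Lemma \ref{identify} below expresses $\delta$ as the growth rate of a covering problem in which no game appears. This leads to the following estimates, which complement Schmidt's lower bound by packing numbers \cite[Theorem 6]{schmidt}.

\begin{prop}\label{bounds}
Let $\kappa=\kappa(\alpha,\beta)=\frac{1-\beta}{\beta(1-\alpha)}$. Then
\[
\min\left\{d,\ \frac{d\log\kappa}{-\log\alpha\beta}\right\}\ \leq\ \delta(\alpha,\beta)\ \leq\ \frac{\log N_1(B(0,\kappa))}{-\log\alpha\beta}.
\]
Moreover, $\delta(\alpha,\beta)\geq\delta(\beta,\alpha)$ whenever $\beta\leq\alpha$.
\end{prop}

Since $N_1(B(0,\kappa))\leq\lceil\kappa\sqrt d\,\rceil^d$, for $\alpha,\beta\leq1/2$ we obtain
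\[
\delta(\alpha,\beta)=\frac{d\log\beta+O_d(1)}{\log\alpha\beta},
\]
and $\delta(\alpha,\beta)<\delta(\beta,\alpha)$ if in addition $\alpha<\beta/(8\sqrt d)$. When $d=1$ and $\kappa\leq1/(\alpha\beta)$ is an integer, the two bounds agree.

\begin{example}
Let $d=1$, $\alpha=3/10$ and $\beta=5/12$. Then $\alpha\beta=1/8$, $\kappa(\alpha,\beta)=2$ and $\kappa(\beta,\alpha)=4$, so $u=1/3$ and $w=2/3$. Alice can force $\AD K\leq1/3$, or $\LD K\geq2/3$, and neither bound can be improved. She can also force $K$ to be a bi-Lipschitz copy of the middle-third Cantor set.
\end{example}

We can now say to what extent the suspicion expressed in \cite{ffns} is correct.

\begin{cor}\label{gap}
In the setting of Theorem \ref{fixed}, the following hold.
\begin{enumerate}
\item The property $\LD K<\AD K$ is $(\alpha,\beta)$-winning if $u<w$, and is not if $u>w$.
\item The supremum of those $g$ for which $\AD K-\LD K\geq g$ is an $(\alpha,\beta)$-winning property equals $\max\{0,w-u\}$. In particular, it is zero when $\beta\leq\alpha$.
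\item The property $\LB K<\UB K$ is $(\alpha,\beta)$-winning if and only if $u<w$.
\end{enumerate}
\end{cor}

\begin{rem}
We do not decide the endpoint cases of Theorem \ref{fixed}(iii), or the case $u=w$ of Corollary \ref{gap}(i). Also, when $\LD X<\AD X$, Theorem \ref{main} gives one necessary and one sufficient condition for an invariant family to be winning, rather than a characterisation.
\end{rem}

\section{Proofs}

We write
\[
\lambda=\alpha\beta,\qquad a=1-\alpha,\qquad b=\alpha(1-\beta),
\]
so that $a+b=1-\lambda$. In the game on $\KK(X)$ we denote Bob's sets by $K_n$, Alice's by $L_n$ and the outcome by $K$. The rules are $d_H(K_n,L_n)\leq ar_n$ and $d_H(L_n,K_{n+1})\leq br_n$. The outcome, and every set played after $K_n$, is within $r_n$ of $K_n$. We call the pair $(K_n,r_n)$ a \emph{position}.

\subsection{Threads, clusters and trees}

Suppose that $K_n$ is the union of nonempty compact sets $K_n^1,\dots,K_n^m$, which may overlap. Alice can then play $m$ separate games, which we call \emph{threads}, from the positions $(K_n^i,r_n)$. She selects a legal move $L_n^i$ in each thread and plays $L_n=\bigcup_iL_n^i$, which is legal. When Bob answers with $K_{n+1}$, she records
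\[
K_{n+1}^i=K_{n+1}\cap B(L_n^i,br_n)
\]
as his move in the $i$th thread. Every point of $L_n^i$ is within $br_n$ of a point of $K_{n+1}$, so this set is nonempty and is a legal move. Every point of $K_{n+1}$ is within $br_n$ of $L_n$, so $K_{n+1}=\bigcup_iK_{n+1}^i$ and the procedure can be repeated. If it is repeated forever, then $K$ is the union of the outcomes of the threads. A thread may itself be divided into threads later on.

Given a constant $D>0$, we say that a position $(K_n,r_n)$ \emph{consists of $m$ clusters} if $K_n$ is the union of $m$ nonempty compact sets of diameter at most $Dr_n$, any two of which are at distance at least $3r_n$. If each cluster is given its own thread, then the outcomes of these threads have diameter at most $(D+2)r_n$ and lie at distance at least $r_n$ from each other.

An \emph{$[M,M']$-tree} is a rooted tree in which every vertex has at least $M$ and at most $M'$ children. For such a tree $\TT$ and $0<\Lambda<1$, let $\partial_\Lambda\TT$ be the space of infinite branches, where two branches whose last common vertex has depth $j$ are at distance $\Lambda^j$. If $M\geq2$, then counting vertices shows that $\partial_\Lambda\TT$ is a quasi-Cantor set whose lower and Assouad dimensions lie between $\log M/\log(1/\Lambda)$ and $\log M'/\log(1/\Lambda)$. The next lemma is a converse.

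\begin{lem}\label{tree}
Let $M,M'$ be positive integers, let $0<\Lambda<1$, and let $F$ be a quasi-Cantor set with
\[
\frac{\log M}{\log(1/\Lambda)}<\LD F\leq\AD F<\frac{\log M'}{\log(1/\Lambda)}.
\]
Then $F$ is bi-Lipschitz equivalent to $\partial_\Lambda\TT$ for some $[M,M']$-tree $\TT$.
\end{lem}

\begin{proof}
We first claim that every integer in $[M^\ell,(M')^\ell]$ is the number of vertices of depth $\ell$ in some $[M,M']$-tree. This is clear for $\ell=1$. If there are $p\geq M$ vertices of depth $\ell$, then the number of vertices of depth $\ell+1$ can be any integer in $[pM,pM']$. As $M'\geq M+1$, we have $(p+1)M\leq pM'$, so consecutive intervals of this form overlap. The claim follows by induction.

We may assume that $F$ is ultrametric with diameter $1$. For any $\ell$, the closed balls of radius $\Lambda^{\ell j}$, $j\geq0$, form a nested sequence of partitions of $F$. By the strict inequalities in the hypothesis, we can fix $\ell$ so large that each ball of the $j$th partition contains between $M^\ell$ and $(M')^\ell$ balls of the next one. By the claim there is an $[M,M']$-tree $\TT$ whose vertices of depth $\ell j$ are the balls of the $j$th partition, with ancestry given by inclusion. Its branches correspond bijectively to the points of $F$. Two points whose distance lies in $(\Lambda^{\ell(j+1)},\Lambda^{\ell j}]$ correspond to branches whose distance lies in the same interval, so the bijection is bi-Lipschitz.
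\end{proof}

The following lemma turns approximate control of the number of clusters into exact control of the bi-Lipschitz type.

\begin{lem}\label{control}
Fix $D>0$ and positive integers $k$, $W$ and $M\leq M'$, and put $\Lambda=\lambda^k$. Assume that from any opening Alice can reach a position of radius at most $1$ which consists of finitely many clusters. Say that she \emph{can achieve} an interval $I$ if, from every position of radius at most $1$ consisting of one cluster, she can ensure that the position $k$ rounds later consists of $m$ clusters for some $m\in I$.
\begin{enumerate}
\item If $M\geq2$ and Alice can achieve $[M,M']$, then she can force $K$ to be a quasi-Cantor set with
\[
\frac{\log M}{\log(1/\Lambda)}\leq\LD K\leq\AD K\leq\frac{\log M'}{\log(1/\Lambda)}.
\]
\item If Alice can achieve $[T,WT]$ for every integer $T\in[M,M']$, then $\BL(F)$ is $(\alpha,\beta)$-winning for every quasi-Cantor set $F$ with
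\begin{equation}\label{window}
\frac{\log(WM)}{\log(1/\Lambda)}<\LD F\leq\AD F<\frac{\log M'}{\log(1/\Lambda)}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (ii). Alice moves to a position of radius at most $1$ consisting of, say, $m_0$ clusters, and gives each its own thread. Partition $F$ into $m_0$ nonempty clopen sets. Each is again a quasi-Cantor set satisfying \eqref{window}. Bi-Lipschitz bijections between the members of two finite families of disjoint compact sets combine to give a bi-Lipschitz bijection between the unions. We may therefore assume that $(K_0,r_0)$ consists of one cluster and that $r_0\leq1$. By Lemma \ref{tree} we may also assume that $F=\partial_\Lambda\TT$, where $\TT$ is a $[WM,M']$-tree.

Every $k$ rounds Alice will break each current cluster into new clusters, its \emph{successors}, and give each of them its own thread. The clusters present after $jk$ rounds form \emph{generation $j$}. She partitions generation $j$ into groups $\GG(\tau)$, one for each vertex $\tau$ of depth $j$, so that
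\begin{enumerate}
\item[(a)] $1\leq\#\GG(\tau)\leq W$;
\item[(b)] if $\tau'$ is a child of $\tau$, then all members of $\GG(\tau')$ are successors of one and the same member of $\GG(\tau)$.
\end{enumerate}
The group of the root is $\{K_0\}$. Suppose that $\GG(\tau)$ has $g$ members and that $\tau$ has $p$ children. Since $gM\leq WM\leq p\leq M'$, we can write $p=T_1+\dots+T_g$ with integers $T_i\in[M,M']$. In the thread of the $i$th member Alice produces between $T_i$ and $WT_i$ successors, and she divides them into exactly $T_i$ nonempty groups of size at most $W$. This gives $p$ groups in all, which she assigns bijectively to the children of $\tau$. Properties (a) and (b) are preserved.

Let $K(\tau)$ be the union of the outcomes of the threads of the members of $\GG(\tau)$. It is nonempty and compact, it is the union of the sets $K(\tau')$ over the children $\tau'$ of $\tau$, and for the root it equals $K$. If $\tau$ has depth $j$, then (b) gives
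\[
\diam K(\tau)\leq(D+2)r_0\Lambda^{j-1}.
\]
Two distinct clusters of generation $j$ descend from distinct successors of a common cluster, and these successors belong to a generation $i\leq j$. Hence $K(\sigma)$ and $K(\tau)$ are at distance at least $r_0\Lambda^j$ whenever $\sigma\neq\tau$ have depth $j$. Send each branch $\xi$ to the unique point $f(\xi)$ of $\bigcap_{\tau\in\xi}K(\tau)$. Then $f$ maps $\partial_\Lambda\TT$ onto $K$, and branches at distance $\Lambda^j$ are sent to points whose distance lies between $r_0\Lambda^{j+1}$ and $(D+2)r_0\Lambda^{j-1}$. This proves (ii).

For (i), Alice simply gives every cluster between $M$ and $M'$ successors. The clusters descending from each initial one form an $[M,M']$-tree $\TT$. The estimates above, with groups of size one, show that the outcome of its thread is bi-Lipschitz equivalent to $\partial_\Lambda\TT$. The set $K$ is a finite disjoint union of such outcomes, and (i) follows.
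\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $0<t<\LD X$, let $\alpha<1/10$ and $0<\beta<1$, and put $D=2/\beta$. As in \cite{ffns}, Alice's moves will be finite separated sets. She repeats Bob's moves until the radius is at most $1$, so consider a position $(K_n,r)$ with $r\leq1$.

Let $Z$ be a maximal subset of $K_n$ with mutual distances at least $r/2$. Extend it to a maximal subset $Z'$ of $B(K_n,r/2)$ with mutual distances at least $5\alpha r$. Both sets are finite because $X$ is doubling. The balls of radius $5\alpha r$ centred in $Z'$ cover a ball of $X$ of radius $r/2$, so
\[
\#Z'\geq M':=\lfloor c\alpha^{-t}\rfloor,
\]
where $c>0$ depends only on $X$ and $t$. If the position consists of one cluster, then doubling also gives $\#Z\leq M$, for an integer $M\geq2$ which depends on $X$ and $\beta$ but not on $\alpha$.

Any set $L$ with $Z\subseteq L\subseteq Z'$ is a legal move, since $d_H(K_n,L)\leq r/2\leq ar$. Bob's reply $K_{n+1}$ is the union of the nonempty compact sets $K_{n+1}\cap B(y,br)$, $y\in L$. These have diameter at most $2\alpha r=D\lambda r$ and mutual distances at least $3\alpha r\geq3\lambda r$. So the new position consists of exactly $\#L$ clusters. In particular, the standing assumption of Lemma \ref{control} holds. We apply that lemma with $k=W=1$.

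For (i), fix $\alpha$ so small that $M'\geq2$. This choice does not depend on $\beta$. By taking $\#L=\max\{\#Z,2\}$, Alice can achieve $[2,M]$. Lemma \ref{control}(i) shows that $\QQ(X)$ is $\alpha$-winning, and (i) follows from Theorems \ref{ffnsthm} and \ref{basic}(i).

For (ii), fix $\beta$ and choose $t$ above so that $t>\AD F$. Alice can achieve $[T,T]$ for every integer $T\in[M,M']$. As $\alpha\to0$,
\[
\frac{\log M}{-\log\alpha\beta}\to0<\LD F\qquad\text{and}\qquad\frac{\log M'}{-\log\alpha\beta}\to t>\AD F.
\]
By Lemma \ref{control}(ii), $\BL(F)$ is $(\alpha,\beta)$-winning for all small $\alpha$. Now let $S$ be $\gamma$-winning. For small $\eta$ the set $\BL(F)$ is $(\eta,\gamma)$-winning, while $S$ is $(\gamma,\eta)$-winning. Their intersection is dense by Theorem \ref{basic}(ii).

For (iii), sufficiency is immediate from (i). Conversely, let $S$ be winning and bi-Lipschitz invariant, and let $F\in\QQ(X)$ satisfy $\AD F<\AD X=\LD X$. By (ii), $S$ contains a bi-Lipschitz copy of $F$, and hence $F$ itself.

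\subsection{Proof of Corollary \ref{dims}}

By Theorem \ref{main}, it suffices to construct a quasi-Cantor set $F$ with $\Dim F=(t_1,\dots,t_5)$ for any given $0<t_1\leq\dots\leq t_5<\infty$. We take a union of pieces, each responsible for one dimension, as Mitchell and Olsen \cite{mo} do for a related problem.

Let $e$ be a function from finite binary words to an interval $[p,q]\subseteq(0,\infty)$. Give the empty word size $1$, and give $\omega0$ and $\omega1$ the size of $\omega$ multiplied by $2^{-1/e(\omega)}$. Define the distance between two points of $\{0,1\}^\N$ to be the size of their longest common prefix. This is a compact ultrametric space whose balls are the cylinders. A cylinder of size $\rho$ splits, $n$ levels further down, into $2^n$ cylinders with sizes between $2^{-n/p}\rho$ and $2^{-n/q}\rho$. Hence the space is a quasi-Cantor set and all five of its dimensions lie in $[p,q]$.

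For $1\leq i\leq5$, let $F_i$ be the space obtained by taking $e=t_i$ on a set of words $\Omega_i$ and $e=t_1$ elsewhere. All dimensions of $F_i$ then lie in $[t_1,t_i]$.
\begin{itemize}
\item $\Omega_1$ and $\Omega_2$ consist of all words. All dimensions of $F_1$ equal $t_1$, and all dimensions of $F_2$ equal $t_2$.
\item $\Omega_3$ consists of the words which, for some $j$, begin with $0^j1$ and have length less than $j^2$. Apart from one point, $F_3$ is a countable union of scaled copies of $F_1$, so $\HD F_3=t_1$. For every $j\geq2$ it contains $2^{j^2-j-1}$ disjoint cylinders of size $2^{-j^2/t_3+O(j)}$, so both box dimensions equal $t_3$.
\item $\Omega_4$ consists of the words with length in $\bigcup_j[(2j)!,(2j+1)!)$. The words of length $n$ have a common size $\rho_n$, and $n\log2/\log(1/\rho_n)$ has lower limit $t_1$ and upper limit $t_4$. So $\LB F_4=t_1$ and $\UB F_4=t_4$.
\item $\Omega_5$ consists of the words with length in $\bigcup_j[2^j,2^j+j)$. This set of lengths has density zero and contains arbitrarily long intervals. So $\UB F_5=t_1$ and $\AD F_5=t_5$.
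\end{itemize}
Let $F$ be the disjoint union of the $F_i$, with distance $1$ between points of different pieces. Its lower dimension is the minimum of those of the pieces, and its Hausdorff, upper box and Assouad dimensions are the corresponding maxima. These are $t_1$, $t_2$, $t_4$ and $t_5$. Finally $\LB F=t_3$, because $\LB F_3=t_3$, every piece other than $F_4$ has upper box dimension at most $t_3$, and $\LB F_4\leq t_3$.

\subsection{A covering problem}

From now on $X=\R^d$. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $\alpha$ and $\beta$, and in this subsection on a parameter $\kappa>0$. We use two elementary facts freely, for fixed $c>0$ and bounded sets $E,E'$. First, if $E\subseteq B(E',cr)$ then $N_r(E)\lesssim N_r(E')$. Second, $N_r(E)$ is comparable both to $N_{cr}(E)$ and to the largest cardinality of a subset of $E$ with mutual distances greater than $cr$.

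A \emph{$\kappa$-chain at scale $\rho$} is a finite or infinite sequence $C_0,C_1,\dots$ in $\KK(\R^d)$ such that
\[
B(C_j,\kappa\rho\lambda^j)\subseteq B(C_{j+1},\rho\lambda^j)
\]
for all consecutive terms. Termwise unions of finitely many chains are chains. Given a nonempty compact set $E\subseteq C_m$, define its \emph{descendants} by
\[
E_m=E,\qquad E_{j+1}=C_{j+1}\cap B\left(E_j,(\kappa+1)\rho\lambda^j\right).
\]
If $z\in B(E_j,\kappa\rho\lambda^j)$, then some point of $C_{j+1}$ is within $\rho\lambda^j$ of $z$, and this point belongs to $E_{j+1}$. So $E_m,E_{m+1},\dots$ is a $\kappa$-chain at scale $\rho\lambda^m$. It lies in $B(E,R\rho\lambda^m)$, where $R=(\kappa+1)/(1-\lambda)$.

Let $V_n$ be the least possible value of $\#C_n$ for a $\kappa$-chain $C_0,\dots,C_n$ at scale $1$ with $C_0=\{0\}$. We call a chain attaining it \emph{optimal of length $n$}. Thus $V_0=1$ and $V_1=N_1(B(0,\kappa))$. If $(C_j)$ and $(C'_j)$ are optimal of lengths $m$ and $n$, then the first can be continued by setting $C_{m+j}=C_m+\lambda^mC'_j$. Hence $V_{m+n}\leq V_mV_n$. By Fekete's lemma the limit
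\[
v=v(\kappa)=\lim_{n\to\infty}\frac{\log V_n}{n\log(1/\lambda)}
\]
exists, and $V_n\geq\lambda^{-nv}$ for all $n$.

\begin{lem}\label{chains}\hspace{1mm}
\begin{enumerate}
\item Every $\kappa$-chain at scale $\rho$ satisfies $N_{\rho\lambda^n}(C_n)\gtrsim\lambda^{-nv}N_\rho(C_0)$.
\item There is an infinite $\kappa$-chain $(C_n^*)$ at scale $1$, with $C_0^*=\{0\}$ and $C_n^*\subseteq B(0,R)$, such that
\[
N_{\lambda^n}\left(C_n^*\cap B(x,\lambda^m)\right)\lesssim\lambda^{-(n-m)v}\qquad\text{for all }x\in\R^d,\ 0\leq m\leq n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may take $\rho=1$. Passing to the descendants of one point of $C_1$ shows that $V_{n+1}\geq V_n$. Any chain $C_0,\dots,C_n$ can be extended by one term, using the centres of a smallest cover of $B(C_n,\kappa\lambda^n)$ by balls of radius $\lambda^n$. If $C_0$ is a single point, it follows that
\begin{equation}\label{onepoint}
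N_{\lambda^n}(C_n)\gtrsim V_{n+1}\geq V_n\geq\lambda^{-nv}.
\end{equation}
A general $C_0$ contains $\gtrsim N_1(C_0)$ points with mutual distances greater than $2R+2$. Their sets of descendants in $C_n$ are more than $2$ apart. Applying \eqref{onepoint} to each of them gives (i).

Next consider an optimal chain of length $m+n$. By \eqref{onepoint}, $C_m$ contains $\gtrsim V_m$ points with mutual distances greater than $2R\lambda^m$. Their sets of descendants in $C_{m+n}$ are disjoint, and each has at least $V_n$ elements. Hence $V_{m+n}\geq cV_mV_n$ for a constant $c>0$. This gives $(cV_n)^j\leq cV_{jn}$, and letting $j\to\infty$ we obtain
\begin{equation}\label{Vn}
V_n\asymp\lambda^{-nv}.
\end{equation}

We now show that an optimal chain is also economical locally. Let $C_0,\dots,C_\ell$ be optimal. After passing to the descendants of $0$, we may assume that it lies in $B(0,R)$. Fix $x\in\R^d$ and $m<\ell$, and let $P$ be the number of points of $C_\ell$ in $B(x,(R+1)\lambda^m)$. Put
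\[
E=\left\{y\in C_m\sep|y-x|\geq(2R+2)\lambda^m\right\}.
\]
The descendants $E_j$ of $E$, taken to be empty if $E$ is empty, avoid $B(x,(R+1)\lambda^m)$. Choose a set $Z$ with $\#Z\lesssim1$ and $B(x,(2R+2+\kappa)\lambda^m)\subseteq B(Z,\lambda^m)$, and let $(C'_j)$ be optimal of length $\ell-m-1$. Keep $C_0,\dots,C_m$, and for $m<j\leq\ell$ replace $C_j$ by
\[
E_j\cup\left(Z+\lambda^{m+1}C'_{j-m-1}\right).
\]
The result is a chain whose last term has at most $V_\ell-P+\#Z\cdot V_{\ell-m-1}$ points. By the definition of $V_\ell$, we conclude that $P\lesssim V_{\ell-m}$.

Let $m\leq n<\ell$, and let $Y\subseteq C_n\cap B(x,\lambda^m)$ have mutual distances greater than $2R\lambda^n$. The points of $Y$ have disjoint sets of descendants in $C_\ell\cap B(x,(R+1)\lambda^m)$, each with at least $V_{\ell-n}$ elements. By \eqref{Vn},
\begin{equation}\label{local}
\#Y\leq P/V_{\ell-n}\lesssim\lambda^{-(n-m)v},
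\end{equation}
uniformly in $\ell$.

Finally, $\KK(B(0,R))$ is compact. So along a subsequence of lengths $\ell\to\infty$, the $n$th terms of these optimal chains converge, for every $n$, to a set $C_n^*$. The chain inclusions pass to the limit. A finite subset of $C_n^*$ which lies in the interior of $B(x,\lambda^m)$ and has mutual distances greater than $2R\lambda^n$ is a limit of sets $Y$ as above, so it also satisfies \eqref{local}. Since a closed ball is covered by boundedly many open balls of the same radius, (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{bounds}}

Note that $\kappa(\alpha,\beta)=b/(a\lambda)$ and $\kappa(\beta,\alpha)=a/b$. For the rest of the paper, $(C_j^*)$ is the chain given by Lemma \ref{chains}(ii) for $\kappa=\kappa(\alpha,\beta)$. For a finite set $Z$ and a round $m$, the chain condition says that the sets $G_j=Z+ar_{m+1}C_j^*$ satisfy
\begin{equation}\label{follow}
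G_0=Z\qquad\text{and}\qquad B(G_j,br_{m+j})\subseteq B(G_{j+1},ar_{m+j+1}).
\end{equation}

\begin{lem}\label{identify}
For all $0<\alpha,\beta<1$ we have $\delta(\alpha,\beta)=v(\kappa(\alpha,\beta))$.
\end{lem}

\begin{proof}
Write $v=v(\kappa(\alpha,\beta))$ and let $k$ be a large integer. In this proof the game is played on $\R^d$.

For the lower bound we build a tree of plays, following Schmidt \cite{schmidt}. Let Alice use a winning strategy for a set $S$, and fix a partial play ending with her move $y_m$. Let $Y_j$ be the set of values of $y_{m+j}$ over all continuations by Bob. Any point within $br_{m+j}$ of a point of $Y_j$ can be played by Bob, and is then within $ar_{m+j+1}$ of Alice's reply, which lies in $Y_{j+1}$. So the closures of the $Y_j$ form a $\kappa(\alpha,\beta)$-chain at scale $ar_{m+1}$. By Lemma \ref{chains}(i) there are $P=\lceil c\lambda^{-kv}\rceil$ continuations whose moves $y_{m+k}$ are at least $3r_{m+k}$ apart, where $c>0$ depends only on $d$, $\alpha$ and $\beta$. Repeat the construction from each of these, and so on. The outcomes of the resulting plays form a subset of $S$ which is bi-Lipschitz equivalent to $\partial_{\lambda^k}\TT$, where $\TT$ is the $[P,P]$-tree. Hence $\HD S\geq\log P/(k\log(1/\lambda))$, and letting $k\to\infty$ gives $\HD S\geq v$.

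For the upper bound we need one small set which serves for every initial radius. Shift the numbering of the rounds so that $r_n=\theta\lambda^n$ with $\theta\in(\lambda,1]$. Alice plays arbitrarily until the first round of the form $j_0k$ with $j_0\in\Z$. In each round $jk$ with $j\geq j_0$, she chooses $y_{jk}$ to be a point of the lattice $(a\lambda^{jk+1}/\sqrt d)\Z^d$ nearest to $x_{jk}$, which is legal. By \eqref{follow} she can then keep
\[
y_{jk+i}\in y_{jk}+a\theta\lambda^{jk+1}C_i^*\qquad\text{for }0\leq i<k.
\]
The set $S$ of all outcomes of this strategy is $(\alpha,\beta)$-winning.

Partition $(\lambda,1]$ into finitely many intervals $I$ of length at most $\lambda^k$, and pick $\theta_I\in I$. If $\theta\in I$, then the lattice point $y_{(j+1)k}$ is within $(R+1)\lambda^{(j+1)k-1}$ of the set $y_{jk}+a\theta_I\lambda^{jk+1}C_{k-1}^*$. By Lemma \ref{chains}(ii), once $I$ and $y_{jk}$ are given there are at most $c'\lambda^{-kv}$ possibilities for $y_{(j+1)k}$, with $c'$ independent of $j$ and $k$. So for each of the countably many triples $(I,j_0,y_{j_0k})$ and every $j\geq j_0$, the corresponding outcomes are covered by at most $(c'\lambda^{-kv})^{j-j_0}$ balls of radius $\lambda^{jk}$. Therefore
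\[
\delta(\alpha,\beta)\leq\HD S\leq v+\frac{\log c'}{k\log(1/\lambda)},
\]
and we let $k\to\infty$.
\end{proof}

The upper bound in Proposition \ref{bounds} is now the inequality $\lambda^{-v}\leq V_1$. For the lower bound we use an inequality going back to Kneser \cite{kneser}: for compact $C$ and $t\geq1$,
\[
\vol B(C,tr)\leq t^d\vol B(C,r).
\]
For finite $C$ this is seen by contracting the part of $B(C,tr)$ in each Voronoi cell towards the corresponding point of $C$, and the general case follows by approximation. Given an optimal chain of length $n$, put $U_j=\vol B(C_j,\lambda^{j-1})$. Then
\[
U_{j+1}\geq\vol B(C_j,\kappa\lambda^j)\geq\min\{1,\kappa\lambda\}^dU_j.
\]
Since $U_0\asymp1$ and $U_n\lesssim V_n\lambda^{nd}$, we get $V_n\gtrsim\min\{\lambda^{-1},\kappa\}^{nd}$, as required.

Finally, for fixed $\lambda$ a $\kappa$-chain is also a $\kappa'$-chain for every $\kappa'\leq\kappa$, so $v$ is non-decreasing in $\kappa$. If $\beta\leq\alpha$ then $\kappa(\alpha,\beta)\geq\kappa(\beta,\alpha)$, which gives the last assertion.

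\subsection{Proof of Theorem \ref{fixed}(i) and (ii)}

By Lemma \ref{identify} we have $u=v(b/(a\lambda))$ and $w=v(a/b)$. Put $\nu_n=N_{r_n}(K_n)$. Alice has two basic ways of playing from a given round $m$ onwards.

\emph{Expanding.} She plays $L_j=B(K_j,ar_j)$. Bob's reply must satisfy $B(K_j,ar_j)\subseteq B(K_{j+1},br_j)$, so $K_m,K_{m+1},\dots$ is an $(a/b)$-chain at scale $br_m$. If she expands in rounds $m,\dots,n-1$, then Lemma \ref{chains}(i) gives
\begin{equation}\label{up}
\nu_n\gtrsim\lambda^{-(n-m)w}\nu_m.
\end{equation}

\emph{Contracting.} In round $m$ she plays an $ar_m$-dense subset $Z$ of $K_m$ with $\#Z\lesssim\nu_m$, and defines $G_j$ as in \eqref{follow}. If $L_{m+j}\subseteq G_j$, then $K_{m+j+1}\subseteq B(G_{j+1},ar_{m+j+1})$, and so
\[
L_{m+j+1}=G_{j+1}\cap B(K_{m+j+1},ar_{m+j+1})
\]
is a legal move, which she makes. If she contracts in rounds $m,\dots,n-1$, then $K_n\subseteq B(G_{n-m},r_n)$, and Lemma \ref{chains}(ii) gives
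\begin{equation}\label{down}
\nu_n\lesssim\lambda^{-(n-m)u}\nu_m.
\end{equation}

Suppose that Alice expands throughout the game. Let $x\in K$ and $m\leq n$, and pick $y\in K_m\cap B(x,r_m)$. The descendants of $y$ in $K_n$ lie within $(a+b)r_m/(1-\lambda)=r_m$ of $y$, and hence within $r_n$ of $K\cap B(x,3r_m)$. By Lemma \ref{chains}(i),
\[
N_{r_n}(K\cap B(x,3r_m))\gtrsim\lambda^{-(n-m)w},
\]
so $\LD K\geq w$. Suppose instead that she contracts throughout. Then $K\subseteq B(G_n,r_n)$ for all $n$, and by Lemma \ref{chains}(ii),
\[
N_{r_n}(K\cap B(x,r_m))\lesssim N_{r_n}(G_n\cap B(x,2r_m))\lesssim\nu_0\lambda^{-(n-m)u}.
\]
As $K$ is bounded, this gives $\AD K\leq u$. We have proved the `if' parts of (i) and (ii).

With $\alpha$ and $\beta$ interchanged, the same arguments show that $\{K\sep\AD K\leq w\}$ and $\{K\sep\LD K\geq u\}$ are $(\beta,\alpha)$-winning. By Theorem \ref{basic}(ii), each of them meets every $(\alpha,\beta)$-winning set. This proves the `only if' parts.

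\subsection{Proof of Theorem \ref{fixed}(iii) and (iv)}

To use Lemma \ref{control}, Alice has to steer the numbers $\nu_n$ and then cut the set into clusters. We treat these two tasks in turn.

\begin{lem}\label{steer}
Let $s\in[0,d]$ and suppose that $\diam K_0\leq Dr_0$. Then Alice can ensure that
\[
\lambda^{-n\min\{s,w\}}\lesssim\nu_n\lesssim\lambda^{-n\max\{s,u\}}\qquad\text{for all }n,
\]
where the implied constants may depend on $D$ but not on $s$.
\end{lem}

\begin{proof}
Call round $n$ \emph{low} if $\nu_n<\lambda^{-ns}$ and \emph{high} otherwise. A \emph{run} is a maximal block of consecutive rounds of the same kind. Alice expands in low rounds. At the start of each high run she begins to contract afresh, and she continues for as long as that run lasts.

If a run starts at round $m$, then $\nu_m\asymp\lambda^{-ms}$. For $m=0$ this follows from the bound on $\diam K_0$. For $m>0$ we have $\nu_m\asymp\nu_{m-1}$, because $d_H(K_{m-1},K_m)\leq r_{m-1}$. So $\nu_{m-1}\lambda^{(m-1)s}$ and $\nu_m\lambda^{ms}$ are comparable numbers on opposite sides of $1$, and both are comparable to $1$.

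Now let $n$ belong to the run starting at $m$. By \eqref{up} and \eqref{down},
\begin{align*}
\lambda^{-ms-(n-m)w}&\lesssim\nu_n<\lambda^{-ns}&&\text{if the run is low},\\
\lambda^{-ns}&\leq\nu_n\lesssim\lambda^{-ms-(n-m)u}&&\text{if the run is high}.
\end{align*}
Either line implies the required bounds.
\end{proof}

The next lemma applies Schmidt's device of pushing repeatedly in one direction \cite{schmidt} in many threads at once.

\begin{lem}\label{cut}
Suppose that $a>b$. There are $q\in\N$ and $D>0$, depending only on $d$, $\alpha$ and $\beta$, such that from any position $(K_0,r_0)$ Alice can ensure that $(K_q,r_q)$ consists of $m$ clusters with $m\asymp\nu_0$.
\end{lem}

\begin{proof}
Choose $h\geq1$ with $3\lambda^h\leq a-b$, and put $q=dh$ and $D=4\sqrt d\,\lambda^{-q}$. Alice plays $d$ stages of $h$ rounds each. Let $\rho_i=r_{(i-1)h}$ be the radius at the start of stage $i$. At that moment she divides Bob's set into threads, namely its nonempty intersections with the slabs
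\[
\left\{z\in\R^d\sep2j\rho_i\leq z_i\leq2(j+1)\rho_i\right\},\qquad j\in\Z.
\]
In each round $n$ of the stage she translates the current set of thread $j$ by $(-1)^jar_n$ in the $i$th coordinate direction.

For even $j$, every round increases the minimum of $z_i$ on the thread by at least $(a-b)r_n$. At the end of the stage the thread therefore lies in
\[
\left\{z\sep2j\rho_i+(a-b)\rho_i\leq z_i\leq2j\rho_i+3\rho_i\right\}.
\]
The situation for odd $j$ is symmetric. So at the end of the stage Bob's set is at distance at least $(a-b)\rho_i\geq3r_{ih}$ from the union of hyperplanes $H_i=\{z\sep z_i\in4\rho_i\Z\}$. All later sets are at distance at least $2r_{ih}\geq2r_q$ from $H_i$.

The sets $H_1,\dots,H_d$ cut $\R^d$ into boxes of diameter at most $4\sqrt d\,r_0=Dr_q$. The nonempty intersections of $K_q$ with these boxes are at least $4r_q$ apart, so they are clusters. Each can be covered by boundedly many balls of radius $r_q$, and no such ball meets two of them. Their number is therefore comparable to $\nu_q$, and $\nu_q\asymp\nu_0$.
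\end{proof}

Assume that $w>0$. Then $a>b$, since for $\kappa\leq1$ the constant sequence $\{0\}$ is a $\kappa$-chain and $v(\kappa)=0$. Take $q$ and $D$ from Lemma \ref{cut}, which also verifies the standing assumption of Lemma \ref{control}. Let $k>q$ and $s\in[0,d]$. From a position consisting of one cluster, Alice can follow Lemma \ref{steer} for $k-q$ rounds and then Lemma \ref{cut} for $q$ rounds. Hence there is an integer $\Gamma\geq1$, independent of $k$ and $s$, such that she can achieve the interval
\begin{equation}\label{block}
\left[\Gamma^{-1}\lambda^{-k\min\{s,w\}},\ \Gamma\lambda^{-k\max\{s,u\}}\right].
\end{equation}
Taking $s=w$ and $k$ large, we obtain the first assertion of (iv) from Lemma \ref{control}(i).

Now suppose that $u<\LD F\leq\AD F<w$, and put
\[
M=\lceil\lambda^{-ku}\rceil,\qquad M'=\lfloor\lambda^{-kw}/\Gamma\rfloor,\qquad W=\Gamma^2.
\]
For each integer $T\in[M,M']$ there is $s\in[u,w]$ with $\lambda^{-ks}=\Gamma T$, and for this $s$ the interval \eqref{block} is $[T,WT]$. As $k\to\infty$, the outer terms of \eqref{window} tend to $u$ and $w$. So Lemma \ref{control}(ii) applies for large $k$, and $\BL(F)$ is $(\alpha,\beta)$-winning.

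Conversely, if $\BL(F)$ is $(\alpha,\beta)$-winning, then so are the larger sets $\{K\sep\LD K\leq\LD F\}$ and $\{K\sep\AD K\geq\AD F\}$. Parts (ii) and (i) give $\LD F\geq u$ and $\AD F\leq w$. This completes (iii).

Finally, if $w<\LD F\leq\AD F<u$, then $\BL(F)$ is $(\beta,\alpha)$-winning by (iii). The second assertion of (iv) now follows from Theorem \ref{basic}(ii).

\subsection{Proof of Corollary \ref{euclid}}

Every $F\in\QQ(\R^d)$ is porous. Otherwise, for each small $\eps>0$ there would be a ball, of radius $r$ say, all of whose sub-balls of radius $\eps r$ meet $F$. Then $F$ would contain a finite sequence with steps at most $3\eps r$ and endpoints at least $r/2$ apart. For small $\eps$ this is impossible in a space which is bi-Lipschitz equivalent to an ultrametric space. Porous subsets of $\R^d$ have Assouad dimension less than $d$ by \cite[Theorem 5.2]{luukkainen}. So Theorem \ref{main}(iii) shows that an invariant family is winning if and only if it contains $\QQ(\R^d)$.

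It remains to see that $\QQ(\R^d)$ is $\frac12$-winning. For every $\beta$ we have $\kappa(\beta,\frac12)=1/(1-\beta)>1$. Hence $\delta(\beta,\frac12)>0$ by Proposition \ref{bounds}, and Theorem \ref{fixed}(iv) applies.

\subsection{Proof of Corollary \ref{gap}}

Suppose that $u<w$. By Theorem \ref{fixed}(iii) and the construction in the proof of Corollary \ref{dims}, Alice can force $\Dim K=(t_1,\dots,t_5)$ for any $u<t_1<\dots<t_5<w$. This gives the positive assertions in (i) and (iii). It also gives the lower bound for the supremum in (ii), which is trivial when $u\geq w$.

If $u>w$, then by Theorem \ref{fixed}(iv) every $(\alpha,\beta)$-winning set contains a set all of whose dimensions equal $(u+w)/2$. This completes (i).

For the upper bound in (ii), apply Theorem \ref{fixed} with $\alpha$ and $\beta$ interchanged, using part (iv) if $u>0$ and part (ii) if $u=0$. In either case the property $\AD K-\LD K<\max\{0,w-u\}+2\eps$ is $(\beta,\alpha)$-winning for every $\eps>0$, and Theorem \ref{basic}(ii) gives the bound. The last sentence of (ii) follows from Proposition \ref{bounds}.

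Finally, let $u\geq w$. In the $(\beta,\alpha)$-game, Lemma \ref{steer} with $s=w$ gives a strategy ensuring $\nu_n\asymp\lambda^{-nw}$, with constants depending on the opening. Since $N_{r_n}(K)\asymp\nu_n$, the property $\LB K=\UB K=w$ is $(\beta,\alpha)$-winning. By Theorem \ref{basic}(ii), this completes (iii).

\end{document}
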